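\documentclass[11pt,journal]{IEEEtran}

\usepackage{amsmath,amssymb,mathtools}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\rmF}{\mathrm{F}}
\newcommand{\rms}{\mathrm{s}}
\newcommand{\calCN}{\mathcal{CN}}
\newcommand{\norm}[1]{\|{#1}\|}
\newcommand{\T}{\top}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\tr}{\mathrm{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\title{A Short Proof of the Spectral Guarantees \\ for Blind Gain and Phase Calibration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Lee, and Bresler proved that blind gain and phase calibration (BGPC) with a Gaussian measurement matrix is solved by power iteration when the signals lie in a subspace, and by a well-initialized truncated power iteration when they are jointly sparse. Their proof uses matrix concentration, suprema of chaos processes, and entropy estimates. We give a short proof that treats both cases at once, and whose only concentration tool is the scalar Bernstein inequality. The main step expands a quadratic form over pairs of snapshots, so that the covering argument involves sparse vectors instead of sparse matrices. The proof also strengthens the theorem. Logarithmically many snapshots suffice, the signals need not share a support, and a factor $N^{3/2}$ disappears from the error bound for $N$ snapshots.
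\end{abstract}

\section{Introduction}

In blind gain and phase calibration (BGPC), an array of $n$ sensors records $N$ snapshots, and every sensor multiplies its readings by an unknown complex number. The task is to find these numbers together with the signals. Li, Lee, and Bresler \cite{LLB} cast the task as an eigenvector problem. Their main theorem \cite[Theorem I.1]{LLB}, made precise in \cite[Theorems III.7--III.10]{LLB}, bounds the errors of power iteration for signals in a subspace and of truncated power iteration for jointly sparse signals.

The difficult part of that theorem is a gap in the spectrum of a structured random matrix, which must hold on all sparse supports simultaneously. In this paper, we obtain the gap from a scalar tail bound, a net of sparse vectors, and the Cauchy--Schwarz inequality. We then derive all four theorems, with the original convergence rates and under weaker hypotheses. No result of \cite{LLB} is used in the proofs.

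The remainder of this section sets up the problem and reviews earlier work. Section \ref{sec:alg} recalls the algorithms, and Section \ref{sec:main} states the results. The spectral gap is established in Section \ref{sec:est}, and the error bounds are deduced from it in Section \ref{sec:proof}. Section \ref{sec:conc} concludes, and the appendix contains a standard covering argument.

\subsection{Notations}

We write $A^\T$, $\overline{A}$, and $A^*$ for the transpose, conjugate, and adjoint of $A$. The columns of $X$ and $V$ are $x_j$ and $v_j$. The Euclidean norm of a vector and the spectral norm of a matrix are both written $\norm{\cdot}$, the Frobenius norm is $\norm{\cdot}_\rmF$, and $\langle X,V\rangle=\tr(X^*V)$. For an index set $T$, the space of vectors supported on $T$ is $\bbC^T$, and $\Pi_T$ projects onto it. The symbol $\gtrsim$ hides logarithmic factors. Unit vectors are compared, up to a phase, by
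\[
d(\zeta,\zeta') \coloneqq \min_{\varphi}\norm{e^{\sqrt{-1}\varphi}\zeta-\zeta'}=\sqrt{2-2|\zeta^*\zeta'|}.
\]
This distance obeys the triangle inequality and never exceeds $\sqrt2$. We assume $n\geq3$ throughout.

\subsection{Problem Formulation}

We are given $A\in\bbC^{n\times m}$ and
\[
Y=\diag(\lambda)AX+W\in\bbC^{n\times N},
\]
where $\lambda\in\bbC^n$ holds the gains and phases, $X\in\bbC^{m\times N}$ holds the signals, and $W$ is noise. We seek $(\lambda,X)$ up to scaling, in three settings.

1) \textbf{Subspace case:} $X$ is unconstrained. We put $s_0=m$.

2) \textbf{Joint sparsity case:} $X$ has at most $s_0$ nonzero rows.

3) \textbf{Sparsity case:} each column of $X$ has at most $s_0$ nonzero entries.

\subsection{Our Contributions}

Informally, we prove the following.

\begin{theorem}\label{thm:summary}
Let $A$ be Gaussian, the gains flat, $X$ well conditioned, and the noise small. With high probability, BGPC is solved stably by:

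1) \textbf{Subspace case:} power iteration, or any other method that computes the principal eigenvector, if $n\gtrsim m$ and $N\gtrsim1$.

2) \textbf{Joint sparsity and sparsity cases:} truncated power iteration from a good initial estimate, if $n\gtrsim s_0$ and $N\gtrsim1$.
\end{theorem}

This contains the main theorem of \cite{LLB}, whose second part requires joint sparsity and $N\gtrsim\sqrt{s_0}$ (see Table \ref{tab:compare}). Up to logarithmic factors, it also answers the question on sample complexity in the conclusion of \cite{LLB}. As there, the sparse guarantee presupposes a good initial estimate. The separate result on producing one \cite[Theorem I.2]{LLB} is not treated here.

\begin{table}[t]
\renewcommand{\arraystretch}{1.2}
\caption{Sufficient Numbers of Sensors and Snapshots}
\label{tab:compare}
\centering
\begin{tabular}{|c||c|c|c|}
\hline
 & Subspace & Joint Sparsity & Sparsity\\
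\hline\hline
\cite{LS} & $n\gtrsim m$, $N\gtrsim1$ & -- & --\\
\hline
\cite{LLB} & $n\gtrsim m$, $N\gtrsim1$ & \begin{tabular}{@{}c@{}}$n\gtrsim s_0$\\ $N\gtrsim\sqrt{s_0}$\end{tabular} & --\\
\hline
Here & $n\gtrsim m$, $N\gtrsim1$ & \begin{tabular}{@{}c@{}}$n\gtrsim s_0$\\ $N\gtrsim1$\end{tabular} & \begin{tabular}{@{}c@{}}$n\gtrsim s_0$\\ $N\gtrsim1$\end{tabular}\\
\hline
\end{tabular}
\end{table}

Three observations shorten the proof.

First, a lower bound on the second smallest eigenvalue needs only one hyperplane, and we may choose it. We use the candidate signals $V$ with $\langle X,V\rangle=0$. On this hyperplane the term that couples signals and gains is small, so we never compute the spectrum of an expected matrix.

Second, the coupling is governed by a quadratic form in $V$, which is a sum over pairs of snapshots. Each summand involves just two columns of $V$, so a net of sparse vectors controls it. The $N^2$ errors carry weights whose sum is at most $\norm{X}_\rmF^2\norm{V}_\rmF^2$, and so they do not accumulate. This is the key step.

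Third, we add the noise to the linearized system before forming its Gram matrix. The noise estimate is then deterministic and takes one line.

\subsection{Related Work}

The linearization of BGPC by inverting the gains goes back at least to Balzano and Nowak \cite{BN}. Ling and Strohmer \cite{LS} analyzed least squares for the subspace case using matrix concentration, and also proposed a singular vector method. They too view the noise as a perturbation of the linearized system. Other guarantees concern different models, such as a new sensing matrix for every snapshot \cite{CJ}, or circular convolution with random sparse \cite{WC} or jointly sparse \cite{WGYCS} inputs.

The closest work is \cite{LLB}, which contains the only earlier proof of the joint sparsity guarantee that we know. It compares each block of a Gram matrix with its expectation. For subspaces, it uses the Hanson--Wright and matrix Bernstein inequalities. For joint sparsity, it uses a bound on suprema of asymmetric chaos processes \cite{LJ}, together with Dudley's inequality, entropy duality, and Maurey's empirical method. The Davis--Kahan theorem then controls the eigenvector. Section \ref{sec:est} and the short argument in Section \ref{sec:proof_pert} replace all of these.

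Several of our ingredients are borrowed. Combining a net with a union bound over supports is the usual route to the restricted isometry property \cite{BDDW}. Truncating the weights of a Gaussian covariance matrix is familiar from phase retrieval \cite{CLS}. The estimates for one power step and one truncation step are due in substance to Yuan and Zhang \cite{YZ}, and were adapted to BGPC in \cite{LLB}. We include brief proofs of both.

\section{Power Iteration Algorithms for BGPC}\label{sec:alg}

We recall the algorithms of \cite{LLB}, with the parameters $\alpha=\sqrt n$ and $\beta=3/2$ used in their analysis.

\subsection{From Bilinearity to Linearity}

Identify $\zeta\in\bbC^{Nm+n}$ with a pair $(V,u)$, where $V\in\bbC^{m\times N}$ and $u\in\bbC^n$, so that $\norm{\zeta}^2=\norm{V}_\rmF^2+\norm{u}^2$. Define
\[
M\zeta\coloneqq AV+\sqrt n\,\diag(u)Y,
\]
and let $M_\rms$ be the same map with $W=0$. Up to the ordering of its rows, $M$ is the matrix $[D,\alpha E]$ of \cite{LLB}. Put
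\[
B\coloneqq M^*M,\qquad G\coloneqq\tfrac32 I-B.
\]
With $\gamma_k=1/\lambda_k$, the vector $\eta\coloneqq(X,-\gamma/\sqrt n)$ satisfies $M_\rms\eta=0$. The algorithms estimate $\dot\eta\coloneqq\eta/\norm{\eta}$.

\subsection{Power Iteration and Its Truncated Version}

Starting from a unit vector $\eta^{(0)}$, power iteration computes
\begin{equation}\label{eq:pi}
\eta^{(t)}=G\eta^{(t-1)}/\norm{G\eta^{(t-1)}}.
\end{equation}
Truncated power iteration has a parameter $s_1$ with $s_0\leq s_1\leq m$, and computes
\begin{equation}\label{eq:tpi}
\eta^{(t)}=\Pi_SG\eta^{(t-1)}/\norm{\Pi_SG\eta^{(t-1)}}.
\end{equation}
The \emph{retained set} $S$ of the vector $G\eta^{(t-1)}=(V,u)$ contains all coordinates of $u$. In the joint sparsity case, it also contains the $s_1$ rows of $V$ of largest norm. In the sparsity case, it contains instead the $s_1$ entries of largest modulus in each column of $V$. Ties are broken arbitrarily. If $G\eta^{(t-1)}=0$, we leave the iterate unchanged.

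\section{Main Results}\label{sec:main}

\subsection{Main Assumptions}

\begin{assumption}\label{ass:A}
The entries of $A$ are independent $\calCN(0,1/n)$ variables.
\end{assumption}

\begin{assumption}\label{ass:lambda}
For some $\delta\in(0,1/3]$, we have $1-\delta\leq|\lambda_k|^2\leq1+\delta$ for every $k$.
\end{assumption}

\begin{assumption}\label{ass:X}
The matrix $X$ is deterministic, and $\norm{X}_\rmF=1$.
\end{assumption}

\begin{assumption}\label{ass:W}
The noise level
\[
\nu\coloneqq\sqrt{nN}\max_{k,j}|w_{kj}|
\]
satisfies $\nu\leq\delta/20$.
\end{assumption}

All results use the same size condition. For an integer $s$ with $s_0\leq s\leq m$ and a small constant $C>0$, it reads
\begin{equation}\label{eq:size}
\begin{gathered}
\bigl[s\log(em/s)+\log(nN)\bigr]\log^2(nN)\leq Cn,\\
\norm{X}^2\log n\leq C.
\end{gathered}
\end{equation}
The second line is our only requirement on the conditioning of $X$. For example, if $\norm{X}^2\leq2/N$, it holds once $N\geq(2/C)\log n$.

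\subsection{A Perturbation Bound for the Eigenvector Problem}

Call a set $T$ of coordinates of $(V,u)$ \emph{admissible} if it contains the support of $\eta$ and at most $s$ coordinates of each column of $V$. Let $B_T$ and $G_T$ be the operators $\Pi_TB$ and $\Pi_TG$ on $\bbC^T$. Let $\hat\eta_T$ be a unit eigenvector for the largest eigenvalue of $G_T$. In the subspace case, we take $s=m$, let $T$ consist of all coordinates, and write $\hat\eta$ for $\hat\eta_T$.

\begin{theorem}[\textbf{All Cases}]\label{thm:pert}
There is an absolute constant $C>0$ with the following property. If Assumptions \ref{ass:A}--\ref{ass:W} hold with $\delta=1/3$ and \eqref{eq:size} holds, then with probability at least $1-1/n$,
\[
d(\hat\eta_T,\dot\eta)\leq2\nu\quad\text{for all admissible }T.
\]
\end{theorem}

Assumption \ref{ass:lambda} is weakest at $\delta=1/3$, so smaller values of $\delta$ are covered as well.

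\subsection{Error Bounds for the Power Iteration Algorithms}

For $\mu,\phi\in[0,1]$, define
\[
r(\mu,\phi)\coloneqq\bigl[1-\tfrac12(1-\mu^2)\phi(1+\phi)\bigr]^{1/2}.
\]
Given $\delta<1/4$ and $\xi\in(0,1]$, the convergence rates are those of \cite{LLB}:
\begin{gather*}
\mu_1\coloneqq\frac{1+6\delta}{3-2\delta},\qquad
\kappa\coloneqq\Bigl(1+2\sqrt{\frac{s_0}{s_1}}+\frac{2s_0}{s_1}\Bigr)^{1/2},\\
\rho\coloneqq r(\mu_1,\xi),\qquad\tilde\rho\coloneqq\kappa\rho.
\end{gather*}
In the next two theorems, $C>0$ is a sufficiently small constant that depends only on $\delta$.

\begin{theorem}[\textbf{Subspace Case}]\label{thm:pi}
Let Assumptions \ref{ass:A}--\ref{ass:W} hold with $\delta<1/4$, and let \eqref{eq:size} hold with $s=m$. With probability at least $1-1/n$, for every unit vector $\eta^{(0)}$ with $\xi\coloneqq|\hat\eta^*\eta^{(0)}|>0$, the iterates \eqref{eq:pi} satisfy
\[
d(\eta^{(t)},\dot\eta)\leq\rho^t\,d(\eta^{(0)},\dot\eta)+4\nu.
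\]
\end{theorem}

\begin{theorem}[\textbf{Joint Sparsity and Sparsity Cases}]\label{thm:tpi}
Let Assumptions \ref{ass:A}--\ref{ass:W} hold with $\delta<1/4$, and let \eqref{eq:size} hold with $s=\min\{s_0+2s_1,m\}$. Let $\xi\in(0,1)$ be such that $\tilde\rho<1$. With probability at least $1-1/n$, for every unit vector $\eta^{(0)}$ whose signal part has $s_1$-sparse columns and for which $|\dot\eta^*\eta^{(0)}|\geq\xi+2\nu$, the iterates \eqref{eq:tpi} satisfy
\[
d(\eta^{(t)},\dot\eta)\leq\tilde\rho^{\,t}\,d(\eta^{(0)},\dot\eta)+\frac{C_0\nu}{1-\tilde\rho}.
\]
Here $C_0\geq1$ is an absolute constant.
\end{theorem}

\subsection{The Original Statements}

We now check that nothing in \cite[Theorems III.7--III.10]{LLB} is lost. Two conventions are implicit there. The initial estimate for \eqref{eq:tpi} is $s_1$-sparse, since the proof includes its support in a set of size $s_0+2s_1$. The constants in the size and noise conditions may depend on $\delta$, since the convergence proof requires a perturbation of norm at most $\delta$.

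Besides Assumptions \ref{ass:A}--\ref{ass:X}, the hypotheses of \cite{LLB} give
\begin{equation}\label{eq:old}
\norm{X}^2\leq2/\min\{N,s_0\},\qquad\nu\leq C_W.
\end{equation}
In the joint sparsity case, they even give $\nu\leq C_WN^{-3/2}$. The size condition in the subspace case, with $\ell=\log(Nm+n)$, is
\begin{equation}\label{eq:old1}
\max\Bigl\{\frac{m\ell^2}{n},\frac{\ell}{N},\frac{\ell}{m}\Bigr\}\leq C_1.
\end{equation}
In the joint sparsity case, with $s=s_0+2s_1$ and $\ell=\log(sN+m)$, it is
\begin{multline}\label{eq:old2}
\max\Bigl\{\frac{(s+N)\ell^2\log^8n}{n},\frac{\sqrt s\,\ell\log^2n}{N},\\
\frac{\ell^2\log^4n}{s_0}\Bigr\}\leq C_1.
\end{multline}
Here $C_1$ and $C_W$ are sufficiently small. The errors are expressed through
\begin{align*}
\Delta&=\frac{8C'}{1-3\delta}\max\{\nu,\nu^2\},\\
\widetilde\Delta&=\frac{8C'}{1-3\delta}\max\{N^{3/2}\nu,\nu^2\},
\end{align*}
where $C'$ is an absolute constant.

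\begin{corollary}[{\cite[Theorems III.7--III.10]{LLB}}]\label{cor:old}
Under these hypotheses, the following hold with probability at least $1-1/n$.

1) \textbf{Subspace case:} If $\delta<1/3$, then $d(\hat\eta,\dot\eta)\leq\Delta$. If $\delta<1/4$ and $\xi=|\hat\eta^*\eta^{(0)}|>0$, then
\[
d(\eta^{(t)},\dot\eta)\leq\rho^t\,d(\eta^{(0)},\dot\eta)+2\Delta.
\]

2) \textbf{Joint sparsity case:} If $\delta<1/3$, then $d(\hat\eta_T,\dot\eta)\leq\widetilde\Delta$ for all admissible $T$. If $\delta<1/4$, $\tilde\rho<1$, and $|\dot\eta^*\eta^{(0)}|\geq\xi+\widetilde\Delta$ for some $\xi\in(0,1)$, then
\[
d(\eta^{(t)},\dot\eta)\leq\tilde\rho^{\,t}\,d(\eta^{(0)},\dot\eta)+\frac{2\sqrt5\,\widetilde\Delta}{1-\tilde\rho}.
\]
\end{corollary}

\begin{IEEEproof}
We may assume $C_1\leq1$. Either size condition, together with \eqref{eq:old}, gives $\norm{X}^2\log n\leq2C_1$.

Under \eqref{eq:old1}, we have $\log(nN)\leq2\ell\leq2m$. The first left-hand side in \eqref{eq:size} is then at most $12m\ell^2\leq12C_1n$. Under \eqref{eq:old2}, we have $N\leq n$ and $\log(em)\leq2\ell$. That left-hand side, taken at $\min\{s,m\}$, is then at most $16s\ell\log^3n\leq16C_1n$.

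Hence \eqref{eq:size} holds with $C=16C_1$, and Assumption \ref{ass:W} holds for small $C_W$. Take $C'=C_0$. Then $\Delta,\widetilde\Delta\geq8C_0\nu$, and Theorems \ref{thm:pert}--\ref{thm:tpi} give the claims.
\end{IEEEproof}

The probabilities stated in \cite{LLB} are smaller than $1-2n^{-c}$ for an unspecified $c>0$, so they follow with $c=1$.

\section{Fundamental Estimates}\label{sec:est}

Let $g_k$ be the $k$-th row of $\sqrt nA$, written as a column, and let $z_k\coloneqq X^\T g_k$. The vectors $g_k$ are independent and $\calCN(0,I_m)$. The $k$-th row of $M_\rms(V,u)$, again as a column, is
\begin{equation}\label{eq:row}
n^{-1/2}V^\T g_k+\lambda_ku_kz_k.
\end{equation}

\subsection{Concentration}

The next lemma controls the two summands in \eqref{eq:row} and their inner product. It contains all the probability in this paper.

\begin{lemma}\label{lem:event}
For each $\varepsilon\in(0,1)$ there is $C>0$ such that, under Assumptions \ref{ass:A} and \ref{ass:X} and condition \eqref{eq:size}, the following hold with probability at least $1-1/n$. For every $k$ and every $V$ with $s$-sparse columns,
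\begin{gather}
\bigl|\norm{z_k}^2-1\bigr|\leq\varepsilon,\label{eq:a}\\
\bigl|\norm{AV}_\rmF^2-\norm{V}_\rmF^2\bigr|\leq\varepsilon\norm{V}_\rmF^2,\label{eq:b}\\
\frac1n\sum_{k=1}^n|z_k^*V^\T g_k|^2\leq|\langle X,V\rangle|^2+\varepsilon^2\norm{V}_\rmF^2.\label{eq:c}
\end{gather}
\end{lemma}

We use the scalar Bernstein inequality in the following form, which is \cite[Theorem 2.8.2]{V} applied to centered real and imaginary parts. If $U_i$ are independent complex random variables with $\bbE e^{|U_i|/K}\leq2$, then for every real vector $p$ and every $t>0$,
\begin{multline}\label{eq:bern}
\bbP\Bigl[\Bigl|\sum_ip_i(U_i-\bbE U_i)\Bigr|>t\Bigr]\\
\leq4\exp\Bigl(-c_0\min\Bigl\{\frac{t^2}{K^2\norm{p}^2},\frac{t}{K\norm{p}_\infty}\Bigr\}\Bigr),
\end{multline}
where $c_0>0$ is absolute. For a unit vector $v$, the variable $|v^\T g_k|^2$ is standard exponential, so it qualifies with $K=2$.

Inequality \eqref{eq:bern} and a net yield a restricted isometry property with bounded weights. The proof is in the appendix.

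\begin{lemma}\label{lem:net}
Let $h:\bbC^m\to\bbC$ be measurable with $|h|\leq L$, let $0<\tau\leq L$, and put
\[
F_h(v,v')\coloneqq\frac1n\sum_{k=1}^nh(g_k)\,(v^\T g_k)\,\overline{(v'^\T g_k)}.
\]
Except with probability $4(81em/s)^{2s}e^{-c_0n\tau^2/(16L^2)}$, all $s$-sparse vectors $v,v'$ satisfy
\[
|F_h(v,v')-\bbE F_h(v,v')|\leq\tau\norm{v}\norm{v'}.
\]
\end{lemma}

\begin{IEEEproof}[Proof of Lemma \ref{lem:event}]
We exclude three events, each of probability at most $1/(3n)$.

\emph{1) Row norms.} Let $p_i$ be the squared singular values of $X$. Then $\sum_ip_i=1$ and $\norm{p}^2\leq\norm{p}_\infty=\norm{X}^2$. By unitary invariance, $\norm{z_k}^2$ is distributed as $\sum_ip_iU_i$ with independent standard exponential $U_i$. By \eqref{eq:bern} and a union bound, \eqref{eq:a} fails with probability at most $4n\exp(-c_0\varepsilon^2/(4\norm{X}^2))$. This is at most $1/(3n)$ for small $C$.

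\emph{2) Truncation.} Write $x_j=\norm{x_j}\hat x_j$ with unit vectors $\hat x_j$, and let $L=\log(3n^2N)\leq3\log(nN)$. Let $\chi(g)=1$ if $|\hat x_j^\T g|^2\leq L$ for all $j$, and $\chi(g)=0$ otherwise. Except with probability $nNe^{-L}=1/(3n)$, we have $\chi(g_k)=1$ for all $k$.

\emph{3) Pairs of snapshots.} Apply Lemma \ref{lem:net}, with $\tau=\varepsilon^2/2$, to the weight $h=1$ and to the $N^2$ weights
\[
h_{jl}(g)\coloneqq\chi(g)\,\overline{(\hat x_j^\T g)}\,(\hat x_l^\T g),\qquad1\leq j,l\leq N.
\]
All are bounded by $L$. By the first line of \eqref{eq:size}, the $N^2+1$ failure probabilities sum to at most $1/(3n)$ for small $C$.

Now suppose that none of the three events occurs. Since $F_1(v,v)=\norm{Av}^2$ has mean $\norm{v}^2$, summing over the columns of $V$ gives \eqref{eq:b}. Since every $\chi(g_k)$ equals $1$, the left-hand side of \eqref{eq:c} equals
\begin{align*}
Q(V)&\coloneqq\frac1n\sum_k\chi(g_k)\Bigl|\sum_j\overline{(x_j^\T g_k)}\,(v_j^\T g_k)\Bigr|^2\\
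&=\sum_{j,l}\norm{x_j}\norm{x_l}\,F_{h_{jl}}(v_j,v_l).
\end{align*}
Lemma \ref{lem:net} and the Cauchy--Schwarz inequality therefore give
\[
Q(V)-\bbE Q(V)\leq\tau\Bigl(\sum_j\norm{x_j}\norm{v_j}\Bigr)^2\leq\tau\norm{V}_\rmF^2.
\]
Removing $\chi$ can only increase $\bbE Q(V)$. For $g\sim\calCN(0,I_m)$, the Gaussian fourth moments give $\bbE|g^*Hg|^2=|\tr H|^2+\norm{H}_\rmF^2$. Taking $H=\overline XV^\T$, we obtain
\[
\bbE Q(V)\leq|\langle X,V\rangle|^2+\norm{X}^2\norm{V}_\rmF^2.
\]
For small $C$ we have $\norm{X}^2\leq\varepsilon^2/2$, and \eqref{eq:c} follows.
\end{IEEEproof}

\subsection{A Gap in Eigenvalues}

From here on, the arguments are deterministic.

\begin{lemma}\label{lem:gap}
Let Assumptions \ref{ass:lambda}--\ref{ass:W} hold, and suppose that the event of Lemma \ref{lem:event} occurs with $\varepsilon=\delta/10$. Then $\dot\eta^*B\dot\eta\leq\nu^2$. For every admissible $T$, the smallest eigenvalue of $B_T$ is at most $\nu^2$, and all the others lie in $[1-\frac32\delta,\,2+\frac32\delta]$.
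\end{lemma}

\begin{IEEEproof}
For $\zeta=(V,u)$, we have
\begin{equation}\label{eq:noise}
\norm{(M-M_\rms)\zeta}_\rmF=\sqrt n\,\norm{\diag(u)W}_\rmF\leq\nu\norm{\zeta}.
\end{equation}
Since $M_\rms\dot\eta=0$ and $\dot\eta\in\bbC^T$, this proves the two bounds by $\nu^2$.

Let $\zeta\in\bbC^T$ be a unit vector, and put $u'=\diag(\lambda)u$. By \eqref{eq:row}, \eqref{eq:a}, and \eqref{eq:b},
\begin{align*}
\norm{M_\rms\zeta}_\rmF^2&\leq(1+\varepsilon)(\norm{V}_\rmF+\norm{u'})^2\\
&\leq(1+\varepsilon)(2+\delta).
\end{align*}
Suppose also that $\langle X,V\rangle=0$. Expand the squared norm of \eqref{eq:row} and sum over $k$. By Cauchy--Schwarz and \eqref{eq:c}, the cross term has modulus at most $2\varepsilon\norm{V}_\rmF\norm{u'}$. Hence
\begin{align*}
\norm{M_\rms\zeta}_\rmF^2&\geq(1-2\varepsilon)(\norm{V}_\rmF^2+\norm{u'}^2)\\
&\geq(1-2\varepsilon)(1-\delta).
\end{align*}
By \eqref{eq:noise}, replacing $M_\rms$ with $M$ raises the upper bound by at most $4\nu$ and reduces the lower bound by at most $2\nu$. Recall that $\varepsilon=\delta/10$, $\nu\leq\delta/20$, and $\delta\leq1/3$. We conclude that $\zeta^*B\zeta\leq2+\frac32\delta$ for all unit $\zeta\in\bbC^T$, and that $\zeta^*B\zeta\geq1-\frac32\delta$ for those in a hyperplane of $\bbC^T$. The Courant--Fischer theorem completes the proof.
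\end{IEEEproof}

\section{Proofs of the Main Results}\label{sec:proof}

We work on the event in Lemma \ref{lem:gap}. It has probability at least $1-1/n$ when the constant in \eqref{eq:size} is small in terms of $\delta$.

\subsection{Proof of the Perturbation Bound}\label{sec:proof_pert}

\begin{IEEEproof}[Proof of Theorem \ref{thm:pert}]
The vector $\hat\eta_T$ belongs to the smallest eigenvalue of $B_T$. That eigenvalue is nonnegative, and the others are at least $1/2$. With $\phi=|\hat\eta_T^*\dot\eta|$, we get $\nu^2\geq\dot\eta^*B_T\dot\eta\geq(1-\phi^2)/2$. Therefore
\begin{equation}\label{eq:pert}
d(\hat\eta_T,\dot\eta)=\sqrt{2(1-\phi)}\leq\sqrt{2(1-\phi^2)}\leq2\nu.
\end{equation}
This argument is valid for every $\delta\leq1/3$.
\end{IEEEproof}

\subsection{Proof of the Error Bound for Power Iteration}

Let $\delta<1/4$. By Lemma \ref{lem:gap}, the largest eigenvalue of $G_T$ is at least $\frac32-\delta$, and the others have modulus at most $\frac12+\frac32\delta$. The ratio of the second bound to the first is
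\[
\mu_0\coloneqq\frac{1+3\delta}{3-2\delta}\leq\mu_1<1.
\]
Let $\zeta\in\bbC^T$ be a unit vector with $\phi=|\hat\eta_T^*\zeta|>0$, and let $\zeta^+=G_T\zeta/\norm{G_T\zeta}$. Expanding $\zeta$ in eigenvectors and using $(1-a)^{-1/2}\geq1+a/2$, we find
\begin{align*}
|\hat\eta_T^*\zeta^+|&\geq\frac{\phi}{\sqrt{\phi^2+\mu_0^2(1-\phi^2)}}\\
&\geq\phi\bigl[1+\tfrac12(1-\mu_0^2)(1-\phi^2)\bigr].
\end{align*}
Subtracting from $1$ and factoring out $1-\phi$ gives
\begin{equation}\label{eq:step}
d(\zeta^+,\hat\eta_T)\leq r(\mu_0,\phi)\,d(\zeta,\hat\eta_T).
\end{equation}
The function $r$ is at most $1$, increases with $\mu$, and decreases with $\phi$.

\begin{IEEEproof}[Proof of Theorem \ref{thm:pi}]
By \eqref{eq:step}, the overlap $|\hat\eta^*\eta^{(t)}|$ never falls below $\xi$. Each step therefore contracts the distance to $\hat\eta$ by the factor $r(\mu_0,\xi)\leq\rho$, so $d(\eta^{(t)},\hat\eta)\leq\rho^td(\eta^{(0)},\hat\eta)$. Apply \eqref{eq:pert} on both sides.
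\end{IEEEproof}

\subsection{Proof of the Error Bound for Truncated Power Iteration}

\begin{lemma}\label{lem:trunc}
Let $S$ be a retained set of a unit vector $\zeta$, and let $\zeta'=\Pi_S\zeta/\norm{\Pi_S\zeta}$. Then $d(\zeta',\dot\eta)\leq\kappa\,d(\zeta,\dot\eta)$.
\end{lemma}

\begin{IEEEproof}
Choose the phase of $\zeta$ so that $b\coloneqq d(\zeta,\dot\eta)=\norm{\zeta-\dot\eta}$, and put $q=s_0/s_1$. Let $S_0$ be the support of $\eta$, enlarged to whole rows in the joint sparsity case. Let $P=S_0\setminus S$ and $P'=S\setminus S_0$.

Consider the entries of one column in the sparsity case, or the rows in the joint sparsity case. If $S_0$ and $S$ share $i$ of them, then $P'$ contains $s_1-i$, and $P$ contains at most $s_0-i\leq q(s_1-i)$. None of those in $P$ is larger than any of those in $P'$. Since $\dot\eta$ vanishes on $P'$, it follows that
\[
\norm{\Pi_P\zeta}\leq\sqrt q\,\norm{\Pi_{P'}\zeta}\leq\sqrt q\,b,
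\]
and hence $\norm{\Pi_P\dot\eta}\leq(1+\sqrt q)b$. Consequently,
\begin{align*}
|\dot\eta^*\zeta'|&\geq|\dot\eta^*\zeta|-\norm{\Pi_P\dot\eta}\norm{\Pi_P\zeta}\\
&\geq1-b^2/2-(\sqrt q+q)b^2=1-\kappa^2b^2/2.
\end{align*}
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:tpi}]
Write $d_t=d(\eta^{(t)},\dot\eta)$. Fix $t\geq1$, and let $\zeta=\eta^{(t-1)}$. Let $T$ be the union of the supports of $\eta$ and $\zeta$ and the retained set $S$ of $G\zeta$. This set is admissible. Suppose that $\phi=|\hat\eta_T^*\zeta|>0$. Because $S\subset T$, the set $S$ is also a retained set of $\zeta^+=G_T\zeta/\norm{G_T\zeta}$, and $\eta^{(t)}=\Pi_S\zeta^+/\norm{\Pi_S\zeta^+}$. Combine Lemma \ref{lem:trunc}, \eqref{eq:step}, and \eqref{eq:pert}. Since $\kappa\leq\sqrt5$, we obtain
\begin{equation}\label{eq:rec}
d_t\leq\kappa\,r(\mu_0,\phi)\,d_{t-1}+9\nu.
\end{equation}
We bound the factor in \eqref{eq:rec} in two regions, in both of which $\phi>0$. The second region is needed only for iterates that are already at the noise floor.

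\emph{(i) If $d_{t-1}\leq d_0$, the factor is at most $\tilde\rho$.} Indeed, $\phi\geq|\dot\eta^*\zeta|-2\nu\geq\xi$ by \eqref{eq:pert}.

\emph{(ii) If $d_{t-1}\leq1/15$, the factor is at most $0.97$.} Indeed, $d(\zeta,\hat\eta_T)\leq1/15+2\nu<1/10$, so $1-\phi\leq1/200$. We also have $\mu_0\leq\mu_1/2+1/5$ and $\kappa\mu_1\leq\tilde\rho<1$, so $\kappa\mu_0\leq1/2+1/\sqrt5<\sqrt{0.9}$. Since $\phi(1+\phi)\geq3\phi-1$,
\[
\kappa^2r(\mu_0,\phi)^2\leq\kappa^2\bigl[\mu_0^2+\tfrac32(1-\phi)\bigr]<0.97^2.
\]

Now let $R=300\nu/(1-\tilde\rho)$. If $d_0>R$, then $\tilde\rho d_0+9\nu\leq d_0$. By induction, (i) applies at every step, and $d_t\leq\tilde\rho^{\,t}d_0+9\nu/(1-\tilde\rho)$. If $d_0\leq R\leq1/15$, then (ii) and $0.97R+9\nu\leq R$ give $d_t\leq R$ by induction. If $R>1/15$, then $d_t\leq\sqrt2<22R$. In every case the theorem holds with $C_0=6600$.
\end{IEEEproof}

\section{Conclusion}\label{sec:conc}

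The spectral guarantees for BGPC follow from the three inequalities of Lemma \ref{lem:event}, and the only nonstandard one is proved two snapshots at a time. The argument never relates the supports of different columns. It therefore covers general sparsity, with numbers of sensors and snapshots that are optimal up to logarithmic factors. It does not show how to find a good initial estimate from $n\gtrsim s_0$ sensors without side information.

\appendix

\begin{IEEEproof}[Proof of Lemma \ref{lem:net}]
Let $H=F_h-\bbE F_h$, which is a sesquilinear form. Fix unit vectors $v,v'$. The $k$-th summand $U_k$ of $nF_h(v,v')$ satisfies
\[
|U_k|\leq L\bigl(|v^\T g_k|^2+|v'^\T g_k|^2\bigr)/2,
\]
so $\bbE e^{|U_k|/(2L)}\leq2$ by convexity. By \eqref{eq:bern},
\[
\bbP\bigl[|H(v,v')|>\tau/2\bigr]\leq4e^{-c_0n\tau^2/(16L^2)}.
\]

For each $J\subset\{1,\dots,m\}$ of size $s$, the volume bound \cite[Corollary 4.2.13]{V} provides a $1/4$-net of the unit sphere of $\bbC^J$ with at most $9^{2s}$ points. The union of these nets has at most $\binom ms81^s\leq(81em/s)^s$ points. By a union bound, except with the stated probability, $|H|\leq\tau/2$ on all pairs of net points.

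Let $\Gamma$ be the maximum of $|H(v,v')|$ over unit $s$-sparse vectors, and let $v,v'$ attain it. Choose net points $v_0,v_0'$ within distance $1/4$ of $v,v'$, such that $v-v_0$ and $v'-v_0'$ are $s$-sparse. Then
\begin{align*}
\Gamma&\leq|H(v_0,v_0')|+|H(v-v_0,v')|\\
&\qquad+|H(v_0,v'-v_0')|\\
&\leq\tau/2+\Gamma/2.
\end{align*}
Thus $\Gamma\leq\tau$.
\end{IEEEproof}

\begin{thebibliography}{99}

\bibitem{LLB} Y. Li, K. Lee, and Y. Bresler, ``Blind gain and phase calibration via sparse spectral methods,'' \emph{IEEE Trans. Inf. Theory}, vol. 65, no. 5, 2019. Theorem numbers refer to the 2017 preprint, arXiv:1712.00111.

\bibitem{LS} S. Ling and T. Strohmer, ``Self-calibration and bilinear inverse problems via linear least squares,'' \emph{SIAM J. Imaging Sci.}, vol. 11, no. 1, 2018. arXiv:1611.04196.

\bibitem{BN} L. Balzano and R. Nowak, ``Blind calibration of sensor networks,'' in \emph{Proc. Int. Conf. Information Processing in Sensor Networks}, 2007.

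\bibitem{CJ} V. Cambareri and L. Jacques, ``Through the haze: A non-convex approach to blind gain calibration for linear random sensing models,'' arXiv:1610.09028, 2016.

\bibitem{WC} L. Wang and Y. Chi, ``Blind deconvolution from multiple sparse inputs,'' \emph{IEEE Signal Process. Lett.}, vol. 23, no. 10, 2016.

\bibitem{WGYCS} W. Wang, B. Guo, Z. Yang, S. Chen, and J. Shi, ``Jointly sparse blind deconvolution via Riemannian optimization,'' arXiv:2608.04465, 2026.

\bibitem{LJ} K. Lee and M. Junge, ``RIP-like properties in subsampled blind deconvolution,'' arXiv:1511.06146, 2015.

\bibitem{BDDW} R. Baraniuk, M. Davenport, R. DeVore, and M. Wakin, ``A simple proof of the restricted isometry property for random matrices,'' \emph{Constr. Approx.}, vol. 28, no. 3, 2008.

\bibitem{CLS} E. J. Cand\`es, X. Li, and M. Soltanolkotabi, ``Phase retrieval via Wirtinger flow: Theory and algorithms,'' \emph{IEEE Trans. Inf. Theory}, vol. 61, no. 4, 2015.

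\bibitem{YZ} X.-T. Yuan and T. Zhang, ``Truncated power method for sparse eigenvalue problems,'' \emph{J. Mach. Learn. Res.}, vol. 14, 2013. arXiv:1112.2679.

\bibitem{V} R. Vershynin, \emph{High-Dimensional Probability}, 1st ed. Cambridge University Press, 2018.

\end{thebibliography}

\end{document}
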